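\documentclass[final,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\E}{{\mathcal E}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Dispersive Estimates for Zero-Range Interactions]
{Dispersive Estimates for Zero-Range Interactions on Curves and Fractals in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove weighted $L^1\to L^\infty$ estimates for the Schr\"odinger evolution in $\R^3$ with a zero-range interaction on a finite union of rectifiable curves, or on an Ahlfors regular set of dimension $d<1$. For Ahlfors regular supports of these two types, the unweighted $L^{p'}\to L^p$ estimate holds exactly when $p<(3-d)/(1-d)$.
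\end{abstract}

\section{Introduction}

The free Schr\"odinger group on $\R^3$ is unitary on $L^2$, and its kernel has constant modulus $(4\pi|t|)^{-3/2}$. Interpolation between these two facts gives
\begin{equation}\label{eq:free}
\|e^{it\Delta}f\|_p\les |t|^{-3(\frac12-\frac1p)}\|f\|_{p'},\qquad 2\le p\le\infty.
\end{equation}
This paper determines what remains of \eqref{eq:free} when the Laplacian is perturbed on a compact set too thin to carry a potential. The main example is a curve.

Dispersion for singular perturbations is understood at two ends of the scale of dimensions. For finitely many point interactions, D'Ancona, Pierfelice and Teta \cite{DPT} proved an $L^1\to L^\infty$ bound with weights that blow up at the centers, and the unweighted estimate holds for $p<3$ \cite{IS,DMSY}. For potentials that are measures of dimension greater than $3/2$, Goldberg \cite{Go} obtained the full range of $p$ under a spectral assumption. The supports considered here lie in between. They have zero capacity, so functions in $H^1$ have no trace on them and the interaction must be defined by renormalization. Interactions on curves are known as leaky wires \cite{Ex}. We know of no estimate of the type \eqref{eq:free} in the literature for a bounded wire, even a circle, or for a fractal of dimension less than one.

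Throughout, $\mu$ is a nonzero finite positive measure whose support $K$ is compact and has Lebesgue measure zero. The coupling is a real function $\alpha\in L^1(\mu)$ with $\alpha\ge -a$ for some constant $a\ge0$. Points of $K$ are denoted by $z,z'$, and $r=|z-z'|$. Let $\Gamma(0)$ be the self-adjoint operator on $L^2(\mu)$ with quadratic form
\begin{equation}\label{eq:form}
\E[q]=\frac12\iint_{r>0}\frac{|q(z)-q(z')|^2}{4\pi r}\,d\mu(z)\,d\mu(z')+\int\alpha|q|^2\,d\mu .
\end{equation}
Set $\Gamma(\lambda)=\Gamma(0)-B(\lambda)$, where $B(\lambda)$ has the kernel $(e^{i\lambda r}-1)/(4\pi r)$, extended continuously to $r=0$. Let $R_0(\lambda)$ be convolution with $e^{i\lambda|x|}/(4\pi|x|)$, and put
\[
G(\lambda)q=R_0(\lambda)(q\mu),\qquad T(\lambda)f=R_0(\lambda)f\big|_K,\qquad M(\lambda)=\Gamma(\lambda)^{-1}.
\]
The Hamiltonian $H$ is defined by Krein's formula
\begin{equation}\label{eq:Krein}
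(H-\lambda^2)^{-1}=R_0(\lambda)+G(\lambda)M(\lambda)T(\lambda),\qquad \im\lambda>0 .
\end{equation}

\begin{remark}
Renormalized forms for curves go back to Teta \cite{Te}. Posilicano \cite{Po} gave a general construction that covers fractal supports. On a closed $C^2$ curve with arclength measure, the usual operator with constant coupling $\alpha_0$ \cite{BFKLR} corresponds to $\alpha=\alpha_0-k$. Here $k$ is the bounded function
\[
k(z)=\lim_{\delta\to0}\Big(\int_{K\setminus I_\delta(z)}\frac{d\mu(z')}{4\pi r}+\frac{\log\delta}{2\pi}\Big),
\]
and $I_\delta(z)$ is the arc of length $2\delta$ centered at $z$. Indeed, the two versions of $\Gamma(0)$ agree on Lipschitz functions, which form a core for the one in \cite{BFKLR}. For finite $K$ one recovers the usual point interactions.
\end{remark}

We call $\mu$ \emph{admissible} if there is $c>0$ such that
\begin{equation}\label{eq:admissible}
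\inf_{z\in K}\int\frac{\sin^2(\lambda r)}{r}\,d\mu(z')\ge c\log\lambda\quad\text{for all large }\lambda .
\end{equation}
A \emph{network} is a finite union of nonconstant compact rectifiable curves, equipped with one-dimensional Hausdorff measure. Corners, cusps, crossings and free ends are allowed. A measure is \emph{$d$-regular} if $\mu(\{z':|z-z'|<\eps\})$ is comparable to $\eps^d$ for $z\in K$ and $0<\eps\le1$. Every network is admissible, and so is every $d$-regular measure with $0<d<1$ (Proposition~\ref{prop:examples}).

Bound states do not decay, so the evolution has to be composed with the projection $P_{ac}$ onto the absolutely continuous subspace. We also assume that \emph{zero is regular}, meaning that $\ker\Gamma(0)=\{0\}$. An element $q$ of this kernel produces a zero energy resonance or eigenfunction $G(0)q$. No assumption is made at positive energy. Write
\[
v(x)=\int\frac{d\mu(z)}{4\pi|x-z|},\qquad w=1+v,\qquad \psi=1+G(0)M(0)1 .
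\]
The function $\psi$ is the zero energy solution that tends to $1$ at infinity.

\begin{theorem}\label{thm:weighted}
Suppose $\mu$ is admissible and zero is regular. Then $H$ has finitely many negative eigenvalues, its spectrum in $[0,\infty)$ is purely absolutely continuous, and the kernel $U_t$ of $e^{-itH}P_{ac}$ satisfies
\begin{equation}\label{eq:weighted}
|U_t(x,y)|\les|t|^{-3/2}w(x)w(y),\qquad t\neq0,\quad x,y\notin K .
\end{equation}
Moreover $(4\pi it)^{3/2}U_t(x,y)\to\psi(x)\psi(y)$ as $|t|\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:unweighted}
Let $\mu$ be $d$-regular with $0<d<1$, or let it be the measure of a $1$-regular network, in which case $d=1$. Suppose zero is regular. Put $p_*=\frac{3-d}{1-d}$, with $p_*=\infty$ if $d=1$. Then
\begin{equation}\label{eq:unweighted}
\|e^{-itH}P_{ac}f\|_p\les|t|^{-3(\frac12-\frac1p)}\|f\|_{p'},\qquad t\ne0,\quad 2\le p<p_* .
\end{equation}
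For $p_*\le p\le\infty$, the $L^{p'}\to L^p$ norm of $e^{-itH}P_{ac}$ is not bounded on any open interval of times.
\end{theorem}

Thus a piecewise smooth wire keeps all of \eqref{eq:free} except the endpoint $p=\infty$. When $\Gamma(0)$ is positive, no geometric assumption is needed and the weighted bound becomes an identity.

\begin{theorem}\label{thm:exact}
Let $\mu$ be arbitrary, and suppose $\Gamma(0)\ge\eps_0>0$. Then $P_{ac}=I$, and
\[
\sup_{t\neq0}\,(4\pi|t|)^{3/2}|U_t(x,y)|=\psi(x)\psi(y),\qquad x,y\notin K .
\]
\end{theorem}

\begin{remark}
If $\alpha$ is a positive constant then $\psi=1+v/\alpha$, so the weight in \eqref{eq:weighted} cannot be improved. For admissible $\mu$ the operator $\Gamma(0)$ has compact resolvent (Lemma~\ref{lem:compact}). Zero is therefore regular for the coupling $\alpha+c$ whenever the constant $c$ avoids a discrete set. We do not treat these exceptional couplings, or unbounded wires.
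\end{remark}

For ordinary potentials, the $L^1\to L^\infty$ estimate is due to Journ\'e, Soffer and Sogge \cite{JSS}. It was brought to the scaling-critical Kato class by Rodnianski and Schlag \cite{RS} for small potentials, and by Beceanu and Goldberg \cite{BG} for large ones. Strichartz estimates for measure-valued potentials in higher dimensions appear in \cite{EGG}. Work on leaky wires has concentrated on bound states and scattering theory, see \cite{BT,EK,BFKLR} and the survey \cite{Ex}.

We use the reduction of \cite{BG}, in which dispersion follows once an operator-valued function of $\lambda$ belongs to a Wiener algebra. Two techniques for singular measures are taken from \cite{Go}. One is a frequency cutoff that turns measures into integrable functions. The other is the use of high energy decay in $L^2(\mu)$ to control $L^1$ norms.

There are two obstacles. First, the Kato norm of an admissible measure is infinite, and $\Gamma(\lambda)$ is unbounded. We replace the Born series by the semigroup $e^{-s\Gamma(\lambda)}$, whose Fourier transform in $\lambda$ is positive. It describes a jump process on $K$ together with the total length of its jumps (compare the formulas for wave equations in \cite{DMT}). Second, on a curve $\Gamma(\lambda)$ gains only a logarithm at high energy. The semigroup converts this into decay like $|\lambda|^{-cs}$, which is enough once $s$ is large. The same parameter $s$ is used to remove the weights, by interpolating with powers of $1+s\omega(x)$ for a weight $\omega\gtrsim w$.

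Section~\ref{sec:sa} constructs $H$ and verifies \eqref{eq:admissible} in the examples. Theorems~\ref{thm:weighted} and~\ref{thm:exact} are proved in Section~\ref{sec:disp}, and Theorem~\ref{thm:unweighted} in Section~\ref{sec:unw}.

\section{Self-Adjointness}\label{sec:sa}

The form \eqref{eq:form} is finite on Lipschitz functions and is lower semicontinuous by Fatou's lemma. On its maximal domain it is therefore densely defined, closed and bounded below. The kernel of $B(\lambda)$ is bounded, symmetric and entire in $\lambda$, so all the operators $\Gamma(\lambda)$ have the same domain. We write $(\cdot,\cdot)$ for the bilinear pairing and $\la f_1,f_2\ra=(f_1,\bar f_2)$. Since $\Gamma(0)$ is real, $\Gamma(\lambda)$ is its own transpose. The same is then true of $M(\lambda)$ and of
\[
A_s(\lambda):=e^{-s\Gamma(\lambda)},\qquad s\ge0 .
\]
Unlabelled norms are those of $L^2(\mu)$ or of operators on it.

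\begin{lemma}\label{lem:coercive}
If $\im\lambda\ge0$ then $\re\la\Gamma(\lambda)q,q\ra\ge\E[|q|]$. If in addition $\lambda$ is real or purely imaginary, then
\[
\re\la\Gamma(\lambda)q,q\ra\ge\Big(\frac1{8\pi}\inf_{z\in K}\int\frac{\sin^2(|\lambda|r)}{r}\,d\mu(z')-a\Big)\|q\|^2 .
\]
\end{lemma}

\begin{proof}
Put $\theta=\re e^{i\lambda r}\in[-1,1]$, and abbreviate $q=q(z)$, $q'=q(z')$. The diagonal $r=0$ makes a nonnegative contribution to $-\re\la B(\lambda)q,q\ra$. Hence
\[
\re\la\Gamma(\lambda)q,q\ra\ge\int\alpha|q|^2d\mu+\iint_{r>0}\frac{\frac12|q|^2+\frac12|q'|^2-\theta\re(q\overline{q'})}{4\pi r}\,d\mu\,d\mu .
\]
The numerator is at least $\frac12(|q|-|q'|)^2$, which gives the first claim. It is also at least $\frac12(1-|\theta|)(|q|^2+|q'|^2)$. The second claim follows because $1-|\cos u|$ and $1-e^{-u}$ both dominate $\frac12\sin^2u$ for $u\ge0$.
\end{proof}

Let $\Lambda(\lambda)=1+\log(1+|\lambda|)$ for a network, and $\Lambda(\lambda)=(1+|\lambda|)^{1-d}$ for a $d$-regular measure with $d<1$.

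\begin{proposition}\label{prop:examples}
For a network, or for a $d$-regular measure with $0<d<1$,
\begin{equation}\label{eq:lower}
\inf_{z\in K}\int\frac{\sin^2(\lambda r)}{r}\,d\mu(z')\gtrsim\Lambda(\lambda)\quad\text{for large }\lambda .
\end{equation}
For the measures in Theorem~\ref{thm:unweighted} we also have
\begin{equation}\label{eq:upper}
\sup_{x\in\R^3}\int\frac{d\mu(z)}{|x-z|+\eps}\les\Lambda(1/\eps)\quad\text{for all }\eps>0 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose each curve in the network has diameter at least $2\ell$. For $z\in K$, the map $z'\mapsto|z-z'|$ is $1$-Lipschitz on $K$ and its range contains $[0,\ell]$. Such a map does not increase Hausdorff measure, so the image of $\mu$ dominates Lebesgue measure on $[0,\ell]$. The integral in \eqref{eq:lower} is then at least $\int_0^\ell r^{-1}\sin^2(\lambda r)\,dr\gtrsim\log\lambda$.

If $\mu$ is $d$-regular and $c$ is small enough, the shell $c/\lambda\le r<1/\lambda$ has measure $\gtrsim\lambda^{-d}$. On this shell the integrand is $\gtrsim\lambda$, which proves \eqref{eq:lower}.

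Finally, \eqref{eq:upper} is trivial for $\eps\ge1$. For $\eps<1$, a decomposition into dyadic shells about $x$ bounds the integral by a multiple of $1+\eps^{d-1}+\sum_{\eps\le2^{-k}\le1}2^{k(1-d)}$.
\end{proof}

Let $\D$ be the space of bounded measurable functions with compact support in $\R^3\setminus K$. It is dense in $L^p(\R^3)$ for $p<\infty$.

\begin{proposition}\label{prop:sa}
Suppose $\mu$ is admissible or $\Gamma(0)\ge\eps_0>0$. There is a self-adjoint operator $H$, bounded below, such that \eqref{eq:Krein} holds whenever $\Gamma(\lambda)$ has a bounded inverse. If this inverse exists for every real $\lambda$, then $H$ has finitely many negative eigenvalues and $P_{ac}=\mathbf 1_{[0,\infty)}(H)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:coercive} there is $\kappa>0$ for which $\Gamma(i\kappa)$ is bounded below by a positive constant. The operator $G(i\kappa):L^2(\mu)\to L^2(\R^3)$ is Hilbert--Schmidt, with adjoint $T(i\kappa)$. At $\lambda=i\kappa$ the right side of \eqref{eq:Krein} is thus bounded, self-adjoint and at least $R_0(i\kappa)$. In particular it is injective, and we define $H+\kappa^2$ to be its inverse.

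For $\lambda=i\kappa$, this definition says that the domain of $H$ consists of the functions
\begin{equation}\label{eq:domain}
u=\varphi+G(\lambda)q,\qquad \varphi\in H^2(\R^3),\quad \varphi|_K=\Gamma(\lambda)q,
\end{equation}
and that $(H-\lambda^2)u=(-\Delta-\lambda^2)\varphi$. For any other $\lambda$ with $\im\lambda>0$, the function
\[
G(\lambda)q-G(i\kappa)q=(\lambda^2+\kappa^2)R_0(\lambda)G(i\kappa)q
\]
belongs to $H^2$, and its restriction to $K$ is $(B(\lambda)-B(i\kappa))q$. So the same description of $H$ holds at $\lambda$, and \eqref{eq:Krein} follows.

The resolvent difference is compact, so the essential spectrum is $[0,\infty)$. If $M(\lambda)$ exists on the real axis, it is analytic in a neighborhood of that axis. Then there is no spectrum in some interval $(-\eps,0)$, and only finitely many eigenvalues lie below it. For $f\in\D$, the function $\la(H-\lambda^2)^{-1}f,f\ra$ extends continuously to real $\lambda$, including $\lambda=0$. Hence the spectral measure of $f$ is absolutely continuous on $[0,\infty)$.
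\end{proof}

\section{The Dispersive Estimate}\label{sec:disp}

From now on $\lambda$ is real. Assume for the moment that $M(\lambda)$ exists and is uniformly bounded. Fix an even function $\eta\in C_c^\infty(\R)$ of the form $\eta(\lambda)=\int e^{i\lambda\rho}\phi(\rho)\,d\rho$, with $\phi\ge0$ and $\int\phi=1$. Put $\eta_L(\lambda)=\eta(\lambda/L)$. For $x\notin K$ define $g_x(\lambda)\in L^2(\mu)$ by
\[
g_x(\lambda)(z)=\frac{e^{i\lambda|x-z|}}{4\pi|x-z|}.
\]
Given a family $F(\lambda)$ of operators on $L^2(\mu)$, set $h_F(\lambda)=(F(\lambda)g_y(\lambda),g_x(\lambda))$ and
\begin{equation}\label{eq:S}
S_t[F](x,y)=\lim_{L\to\infty}\frac1{\pi i}\int_\R e^{-it\lambda^2}\lambda\,\eta_L(\lambda)h_F(\lambda)\,d\lambda .
\end{equation}
Apply Stone's formula to $\eta_L(\sqrt H)e^{-itH}P_{ac}$, tested against functions in $\D$. By \eqref{eq:Krein},
\begin{equation}\label{eq:Stone}
U_t(x,y)=(4\pi it)^{-3/2}e^{i|x-y|^2/4t}+S_t[M](x,y),
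\end{equation}
provided the convergence in \eqref{eq:S} is bounded for $x,y$ in compact subsets of $\R^3\setminus K$.

If $h(\lambda)=\int e^{i\lambda\rho}\,d\nu(\rho)$, let $\|h\|_\F$ be the total variation of $\nu$. For bounded continuous $h$ this is the supremum of $|\int h\varphi\,d\lambda|$ over Schwartz functions with $\sup_\rho|\int e^{i\lambda\rho}\varphi\,d\lambda|\le1$. The norm therefore obeys Minkowski's integral inequality, and it is lower semicontinuous under bounded pointwise convergence to a continuous limit.

Suppose $\|h_F\|_\F<\infty$ and $h_F'=\int e^{i\lambda\rho}d\nu$ for a finite measure $\nu$. Integration by parts turns the expression in \eqref{eq:S} into $-\frac1{2\pi t}\int e^{-it\lambda^2}(\eta_Lh_F)'\,d\lambda$. Here $\|\eta_Lh_F'\|_\F\le\|h_F'\|_\F$ and $\|\eta_L'h_F\|_\F\les L^{-1}\|h_F\|_\F$. Since $e^{-it\lambda^2}$ has Fourier transform $(\pi/it)^{1/2}e^{i\rho^2/4t}$, the limit exists and
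\begin{equation}\label{eq:Fresnel}
S_t[F](x,y)=(4\pi it)^{-3/2}\,\frac{4\pi}{i}\int e^{i\rho^2/4t}\,d\nu(\rho).
\end{equation}
The convergence is bounded wherever $\|h_F\|_\F$ and $\|h_F'\|_\F$ are. It remains to estimate these two norms.

Let $X=\R\times K$ with the measure $d\rho\,d\mu$, and write $\hat u(\lambda)=\int e^{i\lambda\rho}u(\rho,\cdot)\,d\rho$. A bounded continuous family $F(\lambda)$ defines an operator $\mathbf F$ on $L^2(X)$ by $(\mathbf Fu)^\wedge=F\hat u$. We say that $F\in\W$ if
\[
\|\mathbf Fu\|_{L^1(X)}\le\|F\|_\W\|u\|_{L^1(X)}\quad\text{for all }u\in L^1(X)\cap L^2(X),
\]
where $\|F\|_\W<\infty$ is the best constant. This is a variant of the Wiener algebra of \cite{BG}. The function $\eta_Lg_x$ is the Fourier transform of
\[
u_{x,L}(\rho,z)=\frac{L\phi(L(\rho-|x-z|))}{4\pi|x-z|}\ge0,\qquad\|u_{x,L}\|_{L^1(X)}=v(x).
\]
Put $N_x(F)=\sup_L\|\mathbf Fu_{x,L}\|_{L^1(X)}$, so that $N_x(F)\le\|F\|_\W\,v(x)$. Primes on $g_x$, $B$, $M$ and $A_s$ denote derivatives in $\lambda$.

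\begin{lemma}\label{lem:pairings}
For bounded continuous families $F_1$ and $F_2$,
\begin{gather*}
\|(F_1g_y,g_x)\|_\F\le\frac{N_y(F_1)}{4\pi\dist(x,K)},\qquad
\|(F_1g_y,g_x')\|_\F\le\frac{N_y(F_1)}{4\pi},\\
\|(B'F_1g_y,F_2g_x)\|_\F\le\frac{N_y(F_1)N_x(F_2)}{4\pi}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $u_1=\mathbf F_1u_{y,L}$ and $u_2=\mathbf F_2u_{x,L}$. The kernel of $B'$ is $ie^{i\lambda r}/4\pi$, so
\[
\eta_L^2\,(B'F_1g_y,F_2g_x)=\frac i{4\pi}\int_{X\times X}e^{i\lambda(\rho+\rho'+|z-z'|)}u_1(\rho',z')\,u_2(\rho,z).
\]
The $\F$ norm of the right side is at most $\frac1{4\pi}\|u_1\|_{L^1(X)}\|u_2\|_{L^1(X)}$. Let $L\to\infty$ to obtain the third bound. The first two follow in the same way from
\[
\eta_L\,(F_1g_y,g_x)=\int_X\frac{e^{i\lambda(\rho+|x-z|)}}{4\pi|x-z|}\,u_1,\qquad
\eta_L\,(F_1g_y,g_x')=\frac i{4\pi}\int_Xe^{i\lambda(\rho+|x-z|)}u_1 .\qedhere
\]
\end{proof}

Since $M'=MB'M$ and $M$ is its own transpose,
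\[
h_M'=(Mg_y,g_x')+(Mg_x,g_y')+(B'Mg_y,Mg_x).
\]
If $N_x(M)$ is locally bounded off $K$, then \eqref{eq:Stone}, \eqref{eq:Fresnel} and Lemma~\ref{lem:pairings} give
\begin{equation}\label{eq:reduction}
|U_t(x,y)|\le(4\pi|t|)^{-3/2}\big(1+N_x(M)\big)\big(1+N_y(M)\big).
\end{equation}
Also $(M(0)g_x(0),1)=\psi(x)-1$, so $\frac{4\pi}ih_M'(0)=\psi(x)\psi(y)-1$. Dominated convergence in \eqref{eq:Fresnel} then shows that
\begin{equation}\label{eq:limit}
\lim_{|t|\to\infty}(4\pi it)^{3/2}U_t(x,y)=\psi(x)\psi(y).
\end{equation}

The bounds on $N_x(M)$ come from the semigroup. The next result holds for every $\mu$.

\begin{proposition}\label{prop:semigroup}
For $s\ge0$, the operator $\mathbf A_s$ preserves positivity and $\|A_s\|_\W\le e^{as}$. Each $A_s(\lambda)$ has norm at most $e^{as}$ on $L^1(\mu)$ and on $L^2(\mu)$.
\end{proposition}

\begin{proof}
Let $b$ be a bounded real function on $K$. Let $J$ be an operator with a bounded symmetric kernel, and suppose $b(z)-\int|J(z,z')|\,d\mu(z')\ge m$ for all $z$. Then
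\begin{equation}\label{eq:Schur}
\|e^{-s(b-J)}\|_{L^p(\mu)\to L^p(\mu)}\le e^{-ms},\qquad 1\le p\le\infty .
\end{equation}
Indeed, for a constant $N\ge\sup b$ we have $e^{-s(b-J)}=e^{-sN}e^{s(N-b+J)}$, and $N-b+J$ has norm at most $N-m$ by Schur's test.

For $\delta>0$ put $r_\delta=\max(r,\delta)$ and $\alpha_\delta=\min(\alpha,1/\delta)$. Let $J_\delta(\lambda)$ have the kernel $e^{i\lambda r_\delta}/(4\pi r_\delta)$, and define
\[
n_\delta=J_\delta(0)1,\qquad\Gamma_\delta(\lambda)=\alpha_\delta+n_\delta-J_\delta(\lambda).
\]
Then \eqref{eq:Schur} applies to $\Gamma_\delta(\lambda)$ with $m=-a$. On $X$ we have
\[
\mathbf J_\delta u(\rho,z)=\int\frac{u(\rho-r_\delta,z')}{4\pi r_\delta}\,d\mu(z').
\]
For large $N$, the operator $N-\alpha_\delta-n_\delta+\mathbf J_\delta$ therefore preserves positivity and has norm at most $N+a$ on $L^1(X)$. Summing the exponential series proves the proposition with $\Gamma_\delta$ in place of $\Gamma$.

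The form of $\Gamma_\delta(0)$ is \eqref{eq:form} with $r_\delta$ and $\alpha_\delta$ in place of $r$ and $\alpha$. It increases to $\E$ as $\delta\to0$. By the monotone convergence theorem for closed forms \cite{Si}, $e^{-s\Gamma_\delta(0)}\to A_s(0)$ strongly. Moreover $\Gamma_\delta(0)-\Gamma_\delta(\lambda)\to B(\lambda)$ in norm, because the kernels converge uniformly. The Dyson series now gives $e^{-s\Gamma_\delta(\lambda)}\to A_s(\lambda)$ strongly for each $\lambda$.

These operators are bounded uniformly in $\lambda$ and $\delta$, so the associated multipliers converge strongly on $L^2(X)$. Positivity passes to the limit, and so do the $L^1$ bounds, by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Lemma~\ref{lem:coercive} shows that $\re\Gamma(\lambda)\ge\eps_0$ on the closed upper half-plane. Hence $H$ has no negative spectrum and $P_{ac}=I$. For real $\lambda$ we have $\|A_s(\lambda)\|\le e^{-\eps_0s}$ and $M=\int_0^\infty A_s\,ds$, so $\mathbf M$ preserves positivity.

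It follows that $\rho\mapsto\int\mathbf Mu_{x,L}(\rho,z)\,d\mu(z)$ is a nonnegative function in $L^2(\R)$. Its Fourier transform $\eta_L(Mg_x,1)$ is continuous. Testing against widening Gaussians shows that its integral is the value of this transform at zero. Thus $N_x(M)=\psi(x)-1$, and the theorem follows from \eqref{eq:reduction} and \eqref{eq:limit}.
\end{proof}

For the rest of the section $\mu$ is admissible. By Lemma~\ref{lem:coercive} there are constants $c,C>0$ such that
\begin{equation}\label{eq:decay}
\|A_s(\lambda)\|\le e^{Cs}(1+|\lambda|)^{-cs}.
\end{equation}
To use this bound on $L^1(\mu)$ we need a smoothing property. Its proof separates long jumps from short ones, a device due to Meyer and used for heat kernels in \cite{BGK}.

\begin{lemma}\label{lem:compact}
There is $s_1>0$ such that $A_{s_1}(\lambda)$ maps $L^1(\mu)$ to $L^\infty(\mu)$, uniformly in $\lambda$. Consequently $\Gamma(0)$ has compact resolvent.
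\end{lemma}

\begin{proof}
Choose an integer $k_0$ with $2^{-k_0}\ge\operatorname{diam}K$. Apply \eqref{eq:admissible} at the frequency $2^{k/2}$. Since $\sin^2u\le u^2$, the region $r\le2^{-k}$ contributes at most $\mu(K)$ to that integral. Therefore, for some $c_1,C_1>0$,
\begin{equation}\label{eq:long}
\inf_{z\in K}\int_{r>2^{-k}}\frac{d\mu(z')}{4\pi r}-a\ge c_1k-C_1\qquad(k\ge k_0).
\end{equation}

Take $\delta=2^{-m}$ with $m$ a large integer. For $k_0\le k\le m$, let $J^k$ be the part of $J_\delta(\lambda)$ where $r>2^{-k}$, and put $\Gamma^k=\Gamma_\delta(\lambda)+J^k$. Then $\Gamma^{k_0}=\Gamma_\delta(\lambda)$. By \eqref{eq:Schur} and \eqref{eq:long}, $e^{-s\Gamma^k}$ has norm at most $e^{s(C_1-c_1k)}$ on every $L^p(\mu)$. Duhamel's formula reads
\[
e^{-s\Gamma^k}-e^{-s\Gamma^{k+1}}=\int_0^se^{-(s-\sigma)\Gamma^k}(J^{k+1}-J^k)\,e^{-\sigma\Gamma^{k+1}}\,d\sigma ,
\]
and the kernel of $J^{k+1}-J^k$ is bounded by $2^k$.

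With $s=s_1:=1/c_1$, this difference has norm $O(2^ke^{-k})$ from $L^1(\mu)$ to $L^\infty(\mu)$. Summing in $k$, we find that $e^{-s_1\Gamma_\delta(\lambda)}-e^{-s_1\Gamma^m}$ is bounded from $L^1(\mu)$ to $L^\infty(\mu)$, uniformly in $m$ and $\lambda$. The second operator has norm $O(e^{-m})$ on $L^2(\mu)$, so letting $m\to\infty$ proves the first claim. In particular $A_{s_1}(0)$ has a bounded kernel and is compact.
\end{proof}

\begin{lemma}\label{lem:real}
For real $\lambda\ne0$, the operator $\Gamma(\lambda)$ has a bounded inverse.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compact} and the Fredholm alternative, it suffices to prove injectivity. If $\Gamma(\lambda)q=0$ then
\[
0=\im\la B(\lambda)q,q\ra=\frac{\lambda}{16\pi^2}\int_{S^2}\Big|\int e^{-i\lambda\vartheta\cdot z}q(z)\,d\mu(z)\Big|^2d\vartheta .
\]
So the far field of $u=G(\lambda)q$ vanishes, and $u=O(|x|^{-2})$. By Rellich's lemma, a solution of $(\Delta+\lambda^2)u=0$ outside a ball with this decay vanishes there.

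Condition \eqref{eq:admissible} forces $v=+\infty$ on $K$, so $K$ is polar. The complement of a closed polar set is connected \cite[Chapter 5]{AG}, and $u$ is real analytic on it. Hence $u=0$ almost everywhere, and $q\mu=(-\Delta-\lambda^2)u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Zero is regular, so Lemmas~\ref{lem:compact} and~\ref{lem:real} show that $M(\lambda)$ exists for all real $\lambda$. It is continuous, and it is bounded at high energy by Lemma~\ref{lem:coercive}. The spectral assertions follow from Proposition~\ref{prop:sa}. In view of \eqref{eq:reduction} and \eqref{eq:limit}, it remains to show that $M\in\W$.

Let $s_2=1/c$, with $c$ as in \eqref{eq:decay}, and let $s_0=s_1+s_2$. Then
\begin{equation}\label{eq:split}
M=\int_0^{s_0}A_s\,ds+F_0,\qquad F_0=A_{s_0}M=A_{s_2}MA_{s_1}.
\end{equation}
The integral belongs to $\W$ by Proposition~\ref{prop:semigroup}. To treat $F_0$ we use
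\begin{equation}\label{eq:derivative}
A_s'=\int_0^sA_{s-\sigma}B'A_\sigma\,d\sigma ,
\end{equation}
where $B'$ is bounded from $L^1(\mu)$ to $L^\infty(\mu)$ uniformly in $\lambda$. The three factors of $F_0$ obey the following bounds.
\begin{itemize}
\item $A_{s_1}$ and $A_{s_1}'$ are uniformly bounded from $L^1(\mu)$ to $L^2(\mu)$, by Lemma~\ref{lem:compact} and Proposition~\ref{prop:semigroup}.
\item $M$ and $M'=MB'M$ are uniformly bounded on $L^2(\mu)$.
\item $\|A_{s_2}\|+\|A_{s_2}'\|\les(1+|\lambda|)^{-1}$, by \eqref{eq:decay}.
\end{itemize}
Hence
\[
\|F_0(\lambda)q\|+\|F_0'(\lambda)q\|\les(1+|\lambda|)^{-1}\|q\|_{L^1(\mu)} .
\]
By Plancherel's theorem, $F_0(\lambda)q$ is the Fourier transform of a function $Y[q]$ with $\|(1+|\rho|)Y[q]\|_{L^2(X)}\les\|q\|_{L^1(\mu)}$. Since $\mu$ is finite, the Cauchy--Schwarz inequality gives $\|Y[q]\|_{L^1(X)}\les\|q\|_{L^1(\mu)}$. Finally,
\[
\mathbf F_0u(\rho,\cdot)=\int Y[u(\rho',\cdot)](\rho-\rho',\cdot)\,d\rho',
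\]
so $F_0\in\W$ by Minkowski's inequality.
\end{proof}

\section{The Unweighted Estimate}\label{sec:unw}

We now assume the hypotheses of Theorem~\ref{thm:unweighted}. Interpolating \eqref{eq:weighted} with unitarity would leave a power of $w$ on each side. Instead we estimate each term of \eqref{eq:split} with a weight adapted to $s$. Put
\[
\omega(x)=\Lambda\big(1/\dist(x,K)\big),\qquad\Omega_j=\{2^j\le\omega<2^{j+1}\},\quad j\ge0 .
\]
By \eqref{eq:upper}, $w\les\omega$.

Formula \eqref{eq:derivative} gives
\[
h_{A_s}'=(A_sg_y,g_x')+(A_sg_x,g_y')+\int_0^s(B'A_\sigma g_y,A_{s-\sigma}g_x)\,d\sigma .
\]
Apply Lemma~\ref{lem:pairings}, Proposition~\ref{prop:semigroup} and \eqref{eq:Fresnel}. For $0<s\le s_0$ we obtain
\begin{equation}\label{eq:kernels}
\begin{aligned}
|S_t[A_s](x,y)|&\les|t|^{-3/2}\big(\omega(x)+\omega(y)+s\,\omega(x)\omega(y)\big),\\
|S_t[F_0](x,y)|&\les|t|^{-3/2}\omega(x)\omega(y).
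\end{aligned}
\end{equation}
The second line uses \eqref{eq:split} and the bound already proved for $\|h_M'\|_\F$.

The $L^2$ bounds rest on a smoothing estimate in the sense of Kato \cite{Ka}. Estimates of this kind in $L^2(\mu)$ were used for potentials in \cite{EGG}, and Muckenhoupt weights were used for point interactions in \cite{DMSY}.

\begin{lemma}\label{lem:smoothing}
For $f\in\D$,
\[
\int_\R\|T(\lambda)f\|^2\,\frac{|\lambda|\,d\lambda}{\Lambda(\lambda)}\les\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
For $k>0$ define $Z_k:L^2(S^2)\to L^2(\mu)$ by $Z_k\varphi(z)=\int e^{ik\vartheta\cdot z}\varphi(\vartheta)\,d\vartheta$. The kernel of $Z_kZ_k^*$ is $4\pi\sin(kr)/(kr)$. Since $|\sin kr|/r\le2/(r+1/k)$, Schur's test and \eqref{eq:upper} give the restriction estimate $\|Z_k\|^2\les\Lambda(k)/k$.

Let $\hat f$ denote the Fourier transform on $\R^3$. Define $e(\tau)\in L^2(\mu)$ by
\[
e(k^2)=\frac{k}{2(2\pi)^3}\,Z_k\big[\hat f(k\,\cdot)\big]\quad(k>0),\qquad e(\tau)=0\quad(\tau\le0).
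\]
Then
\[
\int_0^\infty\frac{\|e(\tau)\|^2}{\Lambda(\sqrt\tau)}\,d\tau\les\int_0^\infty\!\!\int_{S^2}|\hat f(k\vartheta)|^2k^2\,d\vartheta\,dk\les\|f\|_2^2 .
\]
By Fourier inversion, for $\tau>0$,
\[
T(\pm\sqrt\tau)f=\int\frac{e(\tau')\,d\tau'}{\tau'-\tau\mp i0}.
\]
The weight $1/\Lambda(|\tau|^{1/2})$ is comparable to $(1+|\tau|)^{-(1-d)/2}$ if $d<1$, and to $1/\log(2+|\tau|)$ if $d=1$. Both belong to the Muckenhoupt class $A_2(\R)$, and the Hilbert transform is bounded on $L^2$ of any such weight \cite{HMW}. Apply this for each fixed $z$, integrate in $\mu$, and substitute $\tau=\lambda^2$.
\end{proof}

Lemma~\ref{lem:coercive} and \eqref{eq:lower} give $\|A_s(\lambda)\|\le e^{Cs}e^{-cs\Lambda(\lambda)}$ for some $c,C>0$. With this $c$, define
\[
Q_s(f)^2=\int_\R e^{-cs\Lambda(\lambda)}\|T(\lambda)f\|^2|\lambda|\,d\lambda .
\]
Lemma~\ref{lem:smoothing} implies
\begin{equation}\label{eq:Q}
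\int_0^\infty Q_s(f)^2\,ds\les\|f\|_2^2,\qquad Q_s(f)^2\les s^{-1}\|f\|_2^2 .
\end{equation}
Let $f_1,f_2\in\D$, and let $F$ be one of $A_s$ $(s>0)$, $F_0$ or $M$. Each of these has norm $O(1/\Lambda(\lambda))$, so the cutoff in \eqref{eq:S} can be removed:
\[
(S_t[F]f_1,f_2)=\frac1{\pi i}\int_\R e^{-it\lambda^2}\lambda\,\big(F(\lambda)T(\lambda)f_1,T(\lambda)f_2\big)\,d\lambda .
\]
For $0<s\le s_0$ it follows that
\begin{equation}\label{eq:L2}
|(S_t[A_s]f_1,f_2)|\les Q_s(f_1)Q_s(f_2),\qquad|(S_t[F_0]f_1,f_2)|\les Q_{s_0}(f_1)Q_{s_0}(f_2).
\end{equation}

The next lemma improves \eqref{eq:Q} for functions supported close to $K$. It is the source of the exponent $p_*$. Put $b_*=\frac{1+d}{2(1-d)}$, so that $b_*=\frac12(p_*-2)$.

\begin{lemma}\label{lem:near}
Let $0<b<b_*$. If $f\in\D$ vanishes outside $\Omega_j$ and $0<s\le s_0$, then
\[
Q_s(f)\les s^{-1/2}(1+s2^j)^{-b}\|f\|_2 .
\]
\end{lemma}

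\begin{proof}
By \eqref{eq:Q} we may assume $s2^j>\max(1,s_0)$, so that $j\ge1$. Define $\eps\in(0,1]$ by $\Lambda(1/\eps)=2^j$. Then $\Omega_j$ is contained in $K_\eps=\{\dist(\cdot,K)\le\eps\}$. Regularity of $\mu$ gives
\begin{equation}\label{eq:tube}
\mathbf 1_{K_\eps}(x)\les\eps^{-d}\mu(\{z':|x-z'|<3\eps\}).
\end{equation}
Together with \eqref{eq:upper}, this yields
\[
\int_{\Omega_j}\frac{dx}{|x-z|}\les\eps^{3-d}\int\frac{d\mu(z')}{|z-z'|+\eps}\les\eps^{3-d}2^j .
\]
Also $v\les2^j$ on $\Omega_j$. By Schur's test, uniformly in $\lambda$,
\begin{equation}\label{eq:nearSchur}
\|T(\lambda)f\|^2\les4^j\eps^{3-d}\|f\|_2^2 .
\end{equation}

Suppose $d<1$. Then $\eps\les2^{-j/(1-d)}$ and $\int e^{-cs\Lambda}|\lambda|\,d\lambda\les s^{-2/(1-d)}$. Hence $Q_s(f)^2\les s^{-1}(s2^j)^{-2b_*}\|f\|_2^2$.

Suppose $d=1$. Then $\eps\les\exp(-2^j)$. By \eqref{eq:nearSchur}, the frequencies $|\lambda|\le\eps^{-1/2}$ contribute $O(4^j\eps\|f\|_2^2)$ to $Q_s(f)^2$. At the remaining frequencies $\Lambda\ge2^{j-1}$, so that $\Lambda e^{-cs\Lambda}\les s^{-1}e^{-cs2^j/4}$. By Lemma~\ref{lem:smoothing} they contribute $O(s^{-1}e^{-cs2^j/4}\|f\|_2^2)$. Since $s\le s_0$, both terms are $O(s^{-1}(s2^j)^{-2b}\|f\|_2^2)$ for every $b>0$.
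\end{proof}

\begin{lemma}\label{lem:weights}
Put $m_s=1+s\omega$. If $0<\beta<b_*$ and $\re\zeta\le\beta$, then for $f\in\D$,
\[
\int_0^{s_0}Q_s(m_s^\zeta f)^2\,ds+Q_{s_0}(m_{s_0}^\zeta f)^2\les(1+|\zeta|)^2\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
Choose $b\in(\beta,b_*)$. Write $m_s^\zeta f=f+\sum_j(m_s^\zeta-1)f_j$, where $f_j=\mathbf 1_{\Omega_j}f$. The first term is controlled by \eqref{eq:Q}. On $\Omega_j$,
\[
|m_s^\zeta-1|\les(1+|\zeta|)\min(s2^j,1)(1+s2^j)^\beta .
\]
Put $\delta_j(s)=\min(s2^j,1)(1+s2^j)^{\beta-b}$. Then $\sum_j\delta_j(s)$ is bounded uniformly in $s$, and $\int_0^\infty\delta_j(s)\,ds/s$ is finite and independent of $j$. Lemma~\ref{lem:near} and the Cauchy--Schwarz inequality give
\[
Q_s\big((m_s^\zeta-1)f\big)^2\les\frac{(1+|\zeta|)^2}{s}\sum_j\delta_j(s)\|f_j\|_2^2 .
\]
Integrate in $s$ for the first term of the lemma, and set $s=s_0$ for the second.
\end{proof}

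\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
The case $p=2$ is trivial, so let $2<p<p_*$. Choose $\gamma>1$ such that $\beta:=\gamma(p-2)/2<b_*$. For $f_1,f_2\in\D$ consider
\[
\mathcal S_\zeta(f_1,f_2)=\int_0^{s_0}\big(S_t[A_s]m_s^\zeta f_1,m_s^\zeta f_2\big)\,ds+\big(S_t[F_0]m_{s_0}^\zeta f_1,m_{s_0}^\zeta f_2\big).
\]
This is entire in $\zeta$, because the kernels and the weights are bounded on the supports of $f_1$ and $f_2$, uniformly in $s$. By \eqref{eq:split}, $\mathcal S_0(f_1,f_2)=(S_t[M]f_1,f_2)$. For $\re\zeta\le\beta$, the bounds \eqref{eq:L2} and Lemma~\ref{lem:weights} give
\[
|\mathcal S_\zeta(f_1,f_2)|\les(1+|\zeta|)^2\|f_1\|_2\|f_2\|_2 .
\]

On the line $\re\zeta=-\gamma$ we use \eqref{eq:kernels}. Since $\int_0^\infty\omega(1+s\omega)^{-\gamma}ds=1/(\gamma-1)$ and $s\omega\le m_s^\gamma$,
\[
\int_0^{s_0}\frac{\omega(x)+\omega(y)+s\,\omega(x)\omega(y)}{m_s(x)^\gamma\,m_s(y)^\gamma}\,ds\le\frac3{\gamma-1}.
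\]
Also $\omega\les m_{s_0}^\gamma$. Hence $|\mathcal S_\zeta(f_1,f_2)|\les|t|^{-3/2}\|f_1\|_1\|f_2\|_1$ on this line.

Apply Stein's interpolation theorem for analytic families \cite{St} on the strip $-\gamma\le\re\zeta\le\beta$, to functions supported in a fixed compact subset of $\R^3\setminus K$. The constants do not depend on that subset. At $\zeta=0$ the $L^1\to L^\infty$ endpoint has the weight $\beta/(\beta+\gamma)=1-2/p$. Therefore
\[
|(S_t[M]f_1,f_2)|\les|t|^{-3(\frac12-\frac1p)}\|f_1\|_{p'}\|f_2\|_{p'} .
\]
Together with \eqref{eq:free} and \eqref{eq:Stone}, this proves \eqref{eq:unweighted}.

Now let $p\ge p_*$. We first show that
\begin{equation}\label{eq:removable}
q\in L^2(\mu)\ \text{ and }\ G(0)q\in L^p_{\rm loc}\quad\Longrightarrow\quad q=0 .
\end{equation}
If $d=1$, then $p=\infty$ and $G(0)q$ is a locally bounded harmonic function off the closed polar set $K$. It extends harmonically across $K$ \cite[Chapter 5]{AG}, so $q\mu=0$.

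If $d<1$ we may take $p=p_*$, so that $p'=(3-d)/2$. By \eqref{eq:tube}, $|K_\eps|\les\eps^{3-d}$. Let $\chi_\eps$ be a cutoff supported in $K_\eps$, equal to $1$ on $K$, with derivatives of order $k$ bounded by $O(\eps^{-k})$. For any test function $\varphi$,
\[
\Big|\int\varphi q\,d\mu\Big|=\Big|\int G(0)q\;\Delta(\chi_\eps\varphi)\,dx\Big|\les\eps^{-2}|K_\eps|^{1/p'}\|G(0)q\|_{L^p(K_\eps)}\les\|G(0)q\|_{L^p(K_\eps)} .
\]
The right side tends to zero with $\eps$, which proves \eqref{eq:removable}.

Suppose that $e^{-itH}P_{ac}$ were bounded from $L^{p'}$ to $L^p$, uniformly for $t$ in an open interval $I$. Take a nonzero $\chi\in C_c^\infty(I)$ and put $\Phi(\tau)=\int\chi(t)e^{-it\tau}dt$. For $f\in\D$ the function $u=\Phi(H)P_{ac}f$ then belongs to $L^p$. With $\kappa$ as in the proof of Proposition~\ref{prop:sa}, set $\tilde f=(H+\kappa^2)u\in L^2$. By \eqref{eq:Krein},
\[
u=R_0(i\kappa)\tilde f+G(i\kappa)q,\qquad q=M(i\kappa)T(i\kappa)\tilde f .
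\]
Both $R_0(i\kappa)\tilde f$ and $G(i\kappa)q-G(0)q$ are bounded functions. So \eqref{eq:removable} gives $q=0$, and hence $T(i\kappa)\tilde f=0$.

The function $(\tau+\kappa^2)\Phi(\tau)$ is bounded on $\R$ and has only isolated zeros. The functions $\tilde f$ are therefore dense in the range of $P_{ac}$, which has finite codimension. Thus $T(i\kappa)$ has finite rank. This is impossible, because its adjoint $G(i\kappa)$ is injective on the infinite-dimensional space $L^2(\mu)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:unweighted} implies the global Strichartz estimates
\[
\|e^{-itH}P_{ac}f\|_{L^q_tL^p_x}\les\|f\|_2,\qquad \tfrac2q+\tfrac3p=\tfrac32,\quad 2\le p\le6,\quad p<p_* .
\]
To see this, apply \cite[Theorem 10.1]{KT} to the pair of spaces $L^2$ and $L^{p_1'}$, where $p<p_1<p_*$. The endpoint $(q,p)=(2,6)$ is included when $d>3/5$, and in particular for every $1$-regular network.
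\end{remark}

\end{document}
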